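\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\VM}{V^{\natural}}
\newcommand{\VB}{V\!B^{\natural}}
\newcommand{\VF}{V_{\rm Fermi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Baby Monster Vertex Operator Superalgebra\\ and Weber's Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Moonshine \cite{CN} ties the Monster $M$ to the modular function $J=j-744$.
The two meet in the Moonshine module $\VM$ \cite{FLM}, a vertex operator
algebra (VOA) of rank $24$ with character $J$ and automorphism group $M$. In
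his thesis \cite{Ho95}, H\"ohn found the corresponding object for the Baby
Monster $B$. It is a vertex operator superalgebra (SVOA). This paper gives a
short proof of his theorem.

\medskip
\noindent{\bf Theorem (H\"ohn):} {\sl The group $2\times B$ acts faithfully by
automorphisms on an SVOA $\VB$ of rank $23\frac12$ with character
$$\chi_{\VB}=\chi_{1/2}^{47}-47\,\chi_{1/2}^{23}
=q^{-\frac{47}{48}}\,(1+4371\,q^{3/2}+96256\,q^2+1143745\,q^{5/2}+\cdots).$$
Here $\chi_{1/2}=\sqrt{\Theta_{\Z}/\eta}=q^{-1/48}\prod_{n\ge1}(1+q^{n-1/2})$.}

\medskip
The SVOA obtained below is the same as H\"ohn's, and so is the action of $B$,
which is induced by the subgroup $2.B$ of the Monster.

\bigskip
\noindent{\bf Earlier proofs and the present approach}

\smallskip
The starting point is a Virasoro subalgebra of rank $\frac12$ in $\VM$. H\"ohn
embeds it in a system of $48$ commuting ones. He decomposes the vertex operator
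of $\VM$ into intertwining operators and cancels a free fermion from the
correlation functions. For the character he uses Zhu's modular invariance
theorem and the self-duality of $\VM$. They place a weight enumerator of degree
$48$ in a seven-dimensional space of invariants of a group of order $1152$.
This space is found by computer, and the enumerator is then identified with the
help of the Golay code \cite[Sections 3.1, 4.1, 4.2]{Ho95}.

Both halves have since been freed from the $48$ subalgebras. Yamauchi
\cite{Ya02,Ya05} constructs the SVOA from a single one. He uses the dimension
of a space of Virasoro intertwining operators to define a product of odd
vectors, and proves that this product is an intertwining operator for the even
part. Matsuo \cite[Section 5.2]{Ma} shows that the characters involved are
determined by three linear equations. The third rests on Zhu's trace identities
and on the Monster invariants of $\VM$ beyond weight $2$, which he takes from
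Borcherds' theorem \cite{Bo}. A physical derivation through the $2A$-twisted
sector is given by Lin and Shao \cite{LS}.

We keep H\"ohn's idea of cancelling a fermion, Yamauchi's setting, and the
first two of Matsuo's equations. There are two simplifications. First, $\VB$ is
defined as a subspace of $\VM$, with the explicit vertex operator
$$z^{|u||v|}\,\pi\,Y(u,z)v,$$
where $\pi$ is the projection onto that subspace. The fermion splits off by one
commutation relation, and locality is read off from a single fermionic
coefficient, equal to $z_2-z_1$. Second, we take as third equation the trace of
a $2A$-involution, which is visible in the Leech lattice. Written in terms of
the roots of Weber's cubic $(x-16)^3=jx$, the system is solved in closed form
by Vieta's formulas. The proof needs no part of Zhu's theory, no result on
ordinary or twisted $\VM$-modules, no result of \cite{Bo} and no computer.

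\bigskip
\noindent{\bf The connection with lattices}

\smallskip
Fix a minimal vector $\lambda$ of the Leech lattice. The shorter Leech lattice
is obtained by projecting to $\lambda^\perp$ the vectors $\mu$ with
$(\lambda,\mu)=0$ or $2$. Those of the second kind give the odd vectors, and
their weight $\frac12(\mu,\mu)$ drops by $\frac12$. In the same way $\VB$
consists of two eigenspaces of one operator on $\VM$, and on the odd one the
weight drops by $\frac12$.

\bigskip
\noindent{\bf Organization of the paper and summary of the results}

\smallskip
{\it Section 1\/} states the known results that we use. {\it Section 2\/}
attaches an SVOA to a VOA with an Ising vector. {\it Section 3\/} applies this
to $\VM$; Theorems~\ref{action} and~\ref{character} together are the theorem
above. The self-duality of $\VB$ and the equality
${\rm Aut}(\VB)=2\times B$ are conjectures in \cite{Ho95} and not part of that
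theorem. For these questions see \cite{Ho10,Ya05}.

\section{Foundations}

This section fixes the notation and collects standard facts about the free
fermion, the Moonshine module and Weber's functions. None of them depends on
the existence or the character of $\VB$.

\subsection{SVOAs, the free fermion and Ising vectors}

We use the axioms in the following form, which is equivalent to the one with
the Jacobi identity \cite[Chapter 4]{Ka}.

\begin{definition}
An SVOA of rank $c$ is a complex vector space
$W=\bigoplus_{n\in\frac12\Z}W_n$, with $\dim W_n<\infty$ and $W_n=0$ for
$n\ll0$, together with vectors $\vac\in W_0$, $\omega\in W_2$ and a bilinear
map $(u,v)\mapsto Y(u,z)v\in W((z))$. The parity $|u|$ is $0$ in integral
weights and $1$ otherwise. The map $Y$ adds parities modulo $2$, and:
\begin{itemize}
\item[\rm(A1)] $Y(\vac,z)={\rm id}$ and $Y(u,z)\vac\in u+zW[[z]]$.
\item[\rm(A2)] The coefficients of $Y(\omega,z)=\sum L_mz^{-m-2}$ satisfy the
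Virasoro relations with central charge $c$, and $L_0=n$ on $W_n$.
\item[\rm(A3)] $[L_{-1},Y(u,z)]=\partial_zY(u,z)$.
\item[\rm(A4)] For homogeneous $u$, $v$ there is an $N$ with
$$(z_1-z_2)^N\bigl(Y(u,z_1)Y(v,z_2)-(-1)^{|u||v|}Y(v,z_2)Y(u,z_1)\bigr)=0.$$
\end{itemize}
A VOA is an SVOA without odd part.
\end{definition}
The character of a Virasoro module $X$ of central charge $c$ is
$\chi_X=\tr_Xq^{L_0-c/24}$.

For $a=0,1,2$ let $L_{(a)}$ be the irreducible Virasoro module of central
charge $\frac12$ and highest weight $h_a=0,\frac12,\frac1{16}$, with highest
weight vector $\phi_a$. At this central charge we write $\ell_m$ for the
Virasoro operators.

The free fermion $\VF$ is the SVOA of rank $\frac12$ generated by
$\psi(z)=\sum_{r\in\Z+1/2}\psi_rz^{-r-1/2}$, where
$\psi_r\psi_s+\psi_s\psi_r=\delta_{r+s,0}$ and $\psi_r\vac=0$ for $r>0$. The
monomials $\psi_{-r_1}\cdots\psi_{-r_k}\vac$ with $0<r_1<\dots<r_k$ form a
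basis. Its even and odd parts are $L_{(0)}$ and $L_{(1)}$, with $\phi_0=\vac$
and $\phi_1=\psi_{-1/2}\vac$ (see \cite{KR,Ka}). The vertex operators of these
two vectors are
$$\phi_0(z)={\rm id},\qquad \phi_1(z)=\psi(z).$$

Let $V=\C\vac\oplus V_2\oplus V_3\oplus\cdots$ be a VOA of rank $c$. A vector
$e\in V_2$ is an {\it Ising vector\/} if it is the Virasoro element of a
subalgebra isomorphic to $L_{(0)}$. We then put $\omega'=\omega-e$ and
$$Y(e,z)=\sum\ell_mz^{-m-2},\qquad L'_m=L_m-\ell_m,\qquad
W_{(a)}=\ker(\ell_0-h_a)\subset V.$$

\begin{theorem}[\cite{FZ}, \cite{DMZ}, \cite{Mi}]\label{ising}
Let $e\in V$ be an Ising vector.
\begin{itemize}
\item[\rm1)] The $L'_m$ satisfy the Virasoro relations with central charge
$c-\frac12$ and commute with all $\ell_n$.
\item[\rm2)] Under the $\ell_m$ one has
$V=K_{(0)}\oplus K_{(1)}\oplus K_{(2)}$, where $K_{(a)}$ is a direct sum of
copies of $L_{(a)}$.
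\item[\rm3)] $K_{(0)}\oplus K_{(1)}$ is a $\Z/2\Z$-graded subalgebra. The map
$t_e$ equal to $+1$ on it and to $-1$ on $K_{(2)}$ is an automorphism of $V$.
\end{itemize}
\end{theorem}
The $h_a$ are distinct modulo $\Z$, so $W_{(a)}$ is the space of highest weight
vectors of $K_{(a)}$. We may therefore write
\begin{equation}\label{tensor}
K_{(a)}=W_{(a)}\otimes L_{(a)},\qquad u=u\otimes\phi_a\quad(u\in W_{(a)}),
\end{equation}
with the $L'_m$ acting on the first factor and the $\ell_m$ on the second.

\subsection{The Moonshine module}

Let $\Lambda$ be the Leech lattice. It is even and unimodular of rank $24$, and
its minimal norm is $4$.

\begin{theorem}[\cite{FLM}, Chapters 10 and 12]\label{flm}
\leavevmode
\begin{itemize}
\item[\rm1)] $\VM=V_\Lambda^+\oplus(V_\Lambda^T)^+$ is a VOA of rank $24$ with
character $J=q^{-1}+196884\,q+\cdots$. It is generated by $\VM_2$. The Monster
acts by automorphisms, and its fixed space in $\VM_2$ is $\C\omega$.
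\item[\rm2)] The Monster contains an extraspecial group $2^{1+24}$ with central
quotient $\Lambda/2\Lambda$. An element over $\lambda\in\Lambda$ acts on
$V_\Lambda^+$ as the map that multiplies the part of $V_\Lambda$ of degree
$\mu\in\Lambda$ by $(-1)^{(\lambda,\mu)}$. Each weight space of
$(V_\Lambda^T)^+$ is a multiple of the irreducible representation of
$2^{1+24}$ of degree $2^{12}$, whose character vanishes off the center.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{Co}; see also \cite{MN,Mi}]\label{axis}
Let $\alpha\in2^{1+24}$ lie over a vector $\lambda$ of norm $4$. Then $\alpha$
is a $2A$-involution. Its centralizer in $M$ is $2.B$, with center
$\langle\alpha\rangle$, and fixes an Ising vector $e\in\VM_2$, a multiple of
the axis of $\alpha$. The irreducible constituents of $\VM_2$ under $2.B$ have
dimensions $1$, $1$, $96255$, $4371$, $96256$. On them $\ell_0$ acts by $2$,
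$0$, $0$, $\frac12$, $\frac1{16}$ and $\alpha$ by $1$, $1$, $1$, $1$, $-1$.
\end{theorem}

\subsection{Modular functions}

Put $q=e^{2\pi i\tau}$ and $\Delta=\eta^{24}=q\prod(1-q^n)^{24}$, all products
being over $n\ge1$. Weber's functions are
$$f_0=q^{-\frac1{48}}\prod(1+q^{n-\frac12}),\quad
f_1=q^{-\frac1{48}}\prod(1-q^{n-\frac12}),\quad
f_2=\sqrt2\,q^{\frac1{24}}\prod(1+q^n).$$
Thus $f_0=\chi_{1/2}$. They give the characters of the $L_{(a)}$ \cite{KR}:
\begin{equation}\label{isingchar}
f_0=\chi_{L_{(0)}}+\chi_{L_{(1)}},\qquad
f_1=\chi_{L_{(0)}}-\chi_{L_{(1)}},\qquad f_2=\sqrt2\,\chi_{L_{(2)}}.
\end{equation}

\begin{theorem}[Weber; see \cite{Cox}, Theorem 12.17]\label{weber}
The functions $x_0=f_0^{24}$, $x_1=-f_1^{24}$, $x_2=-f_2^{24}$ are the three
roots of $(x-16)^3=jx$, that is, of
\begin{equation}\label{cubic}
x^3-48\,x^2+(24-J)\,x-2^{12}=0.
\end{equation}
\end{theorem}

\section{The SVOA of an Ising vector}

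Let $V$ and $e$ be as in Theorem~\ref{ising}. As for the shorter Leech lattice,
we select two eigenspaces and project. Put $W=W_{(0)}\oplus W_{(1)}$, and let
$\pi:V\to W$ be the projection along the other eigenspaces of $\ell_0$. Define
\begin{equation}\label{defY}
Y_W(u,z)v=z^{ab}\,\pi\,Y(u,z)v\qquad\hbox{for }u\in W_{(a)},\ v\in W_{(b)}.
\end{equation}
Throughout this section $a,b\in\{0,1\}$, and $d\in\{0,1\}$ denotes $a+b$ modulo
$2$. By Theorem~\ref{ising}, 3) the series (\ref{defY}) lies in $W_{(d)}((z))$.

\subsection{Splitting off the fermion}

For $u\in W_{(a)}$ and $h=h_a$ the commutator formula reads
$$[\ell_m,Y(u,z)]=z^{m+1}Y(\ell_{-1}u,z)+(m+1)h\,z^m\,Y(u,z).$$
Subtracting $z^m$ times the case $m=0$, we see that $\Phi(z)=Y(u,z)$ satisfies
\begin{equation}\label{ward}
[\ell_m-z^m\ell_0,\Phi(z)]=mh\,z^m\,\Phi(z)\qquad\hbox{for all }m\in\Z.
\end{equation}
So does $\phi_a(z)$, by the same computation in $\VF$. The next lemma is the
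familiar principle \cite{BPZ} that a primary field is determined by its
coefficient between highest weight vectors.

\begin{lemma}\label{unique}
Let $\Phi(z):L_{(b)}\to L_{(d)}((z))$ be a linear map satisfying
{\rm(\ref{ward})}. If the $\phi_d$-component of $\Phi(z)\phi_b$ is zero, then
$\Phi(z)=0$.
\end{lemma}
\pf Let $\langle\,,\rangle$ be the nondegenerate contravariant form on
$L_{(d)}$. For $\ell_0$-eigenvectors $x\in L_{(d)}$ and $y\in L_{(b)}$ with
eigenvalues $k$ and $l$, relation (\ref{ward}) says
$$\langle\ell_{-m}x,\Phi(z)y\rangle-\langle x,\Phi(z)\ell_my\rangle
=(k-l+mh)\,z^m\,\langle x,\Phi(z)y\rangle.$$
For $x=\phi_d$ and $m<0$ the first term vanishes. Induction on the weight of
$y$, starting from $\phi_b$, gives $\langle\phi_d,\Phi(z)y\rangle=0$ for all
$y$. Now take $m>0$. Induction on the weight of $x$ gives
$\langle x,\Phi(z)y\rangle=0$ for all $x$ and $y$. \eop

\begin{lemma}\label{factor}
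For $u\in W_{(a)}$, $v\in W_{(b)}$ and $y\in L_{(b)}$ one has
$$Y(u,z)(v\otimes y)=Y_W(u,z)v\otimes\phi_a(z)y.$$
\end{lemma}
\pf Both sides lie in $(W_{(d)}\otimes L_{(d)})((z))$. Let $\xi$ be a linear
form on $W_{(d)}$, and let $\Phi(z)y$ be the image of the difference under
$\xi\otimes{\rm id}$. The maps $y\mapsto v\otimes y$ and $\xi\otimes{\rm id}$
commute with the $\ell_m$, so $\Phi(z)$ satisfies (\ref{ward}) with $h=h_a$.
The $\phi_d$-component of $\phi_a(z)\phi_b$ is $1$ if $ab=0$, and $z^{-1}$ if
$a=b=1$. Hence that of $\Phi(z)\phi_b$ is
$$\xi\bigl(\pi Y(u,z)v-z^{-ab}\,Y_W(u,z)v\bigr)=0.$$
By Lemma~\ref{unique}, $\Phi(z)=0$ for every $\xi$. \eop

\subsection{Verification of the axioms}

\begin{theorem}\label{svoa}
$(W,Y_W,\vac,\omega')$ is an SVOA of rank $c-\frac12$ with even part $W_{(0)}$
and odd part $W_{(1)}$. Every automorphism of $V$ fixing $e$ restricts to an
automorphism of $W$.
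\end{theorem}
\pf We grade $W$ by $L'_0$. The weight $n$ part of $W_{(a)}$ is
$W_{(a)}\cap V_{n+a/2}$, which gives the finiteness conditions and the
parities. Axiom (A1) follows by applying $\pi$ to (A1) for $V$. The $L'_m$
commute with $\ell_0$ and so preserve each $W_{(a)}$. Hence
$\omega'=L'_{-2}\vac$ lies in $W_{(0)}$ and
$Y_W(\omega',z)=\sum L'_mz^{-m-2}$, which is (A2).

For (A3), apply $[L'_{-1}+\ell_{-1},Y(u,z)]=\partial_zY(u,z)$ to
$v\otimes\phi_b$ and use Lemma~\ref{factor}. Since
$[\ell_{-1},\phi_a(z)]=\partial_z\phi_a(z)$, the product rule leaves
$$\bigl([L'_{-1},Y_W(u,z)]-\partial_zY_W(u,z)\bigr)v\otimes\phi_a(z)\phi_b=0.$$
The $\phi_d$-component of the second factor is $z^{-ab}$, so the first factor
vanishes.

For (A4), let $u\in W_{(a)}$ and $v\in W_{(b)}$, and choose $N$ with
$(z_1-z_2)^N[Y(u,z_1),Y(v,z_2)]=0$ on $V$. Let $w\in W$ be even or odd, and put
$y=\vac$ or $y=\psi_{-5/2}\vac$ accordingly. Applying Lemma~\ref{factor} twice
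gives
\begin{equation}\label{twice}
\begin{aligned}
Y(u,z_1)Y(v,z_2)(w\otimes y)
 &=Y_W(u,z_1)Y_W(v,z_2)w\otimes\phi_a(z_1)\phi_b(z_2)y,\\
Y(v,z_2)Y(u,z_1)(w\otimes y)
 &=Y_W(v,z_2)Y_W(u,z_1)w\otimes\phi_b(z_2)\phi_a(z_1)y.
\end{aligned}
\end{equation}
In the second tensor factor take the coefficient of the basis vector
$$y,\qquad\psi_{-1/2}\,y\qquad\hbox{or}\qquad\psi_{-1/2}\psi_{-3/2}\,y,$$
according as none, one or both of $u$, $v$ are odd. Only the terms
$\psi_{-1/2}+\psi_{-3/2}\,z$ of $\psi(z)$ contribute. The coefficient is
therefore $(z_2-z_1)^{ab}$ in the first line of (\ref{twice}) and
$(z_1-z_2)^{ab}$ in the second. By the choice of $N$,
$$(z_1-z_2)^{N+ab}\bigl(Y_W(u,z_1)Y_W(v,z_2)
-(-1)^{ab}\,Y_W(v,z_2)Y_W(u,z_1)\bigr)w=0.$$
As $N$ does not depend on $w$, this is (A4).

Finally, an automorphism of $V$ fixing $e$ fixes $\omega'$ and commutes with
$\ell_0$, hence with $\pi$. So it preserves the $W_{(a)}$ and the product
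(\ref{defY}). \eop

\noindent{\it Remark:\/} In \cite[Section 3.1]{Ho95} the vertex operator of $W$
is defined by requiring that its tensor product with the vertex operator of
$\VF$ be that of $K_{(0)}\oplus K_{(1)}$. Evaluating this on highest weight
vectors and applying $\pi$ gives (\ref{defY}). The two structures thus
coincide.

\section{The Baby Monster SVOA}

Now let $V=\VM$, and let $\lambda$, $\alpha$ and $e$ be as in
Theorem~\ref{axis}. We define $\VB=W_{(0)}\oplus W_{(1)}$. By
Theorem~\ref{svoa} this is an SVOA of rank $23\frac12$. It remains to find the
group action and the character.

\subsection{The action of the Baby Monster}

The short argument of this subsection is essentially that of \cite{Ho95,Mi}.

\begin{theorem}\label{action}
One has $\alpha=t_e$, and $2\times B$ acts faithfully on $\VB$ by
automorphisms.
\end{theorem}
\pf By Theorem~\ref{axis} the automorphisms $\alpha$ and $t_e$ agree on
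$\VM_2$. This space generates $\VM$, so they are equal. By Theorem~\ref{svoa}
the group $2.B$ acts on $\VB$, and its center $\langle t_e\rangle$ acts
trivially. The resulting action of the simple group $B$ is faithful, because
$\VB_{3/2}=W_{(1)}\cap\VM_2$ is irreducible of dimension $4371$. The parity map
$u\mapsto(-1)^{|u|}u$ is a central automorphism of order $2$. It does not lie
in $B$, whose center is trivial. \eop

\subsection{Two traces on the Moonshine module}

Both traces are known, and we include the short proofs. The first comes from
the averaging argument of \cite[Section 2.3]{Ma}. Write $D=q\frac{d}{dq}$.

\begin{lemma}\label{average}
$\tr_{\VM}\,(\ell_0-\frac1{48})\,q^{L_0-1}=\frac1{48}\,DJ$.
\end{lemma}
\pf The mean $\bar e$ of the vectors $ge$, $g\in M$, is fixed by $M$, so it is
a multiple of $\omega$. From $L_2\bar e=L_2e=\ell_2e=\frac14\vac$ and
$L_2\omega=12\cdot\vac$ we get $\bar e=\omega/48$. Thus the mean of the
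operators $g\ell_0g^{-1}$ is $L_0/48$. Hence $\ell_0$ and $L_0/48$ have the
same trace on every $\VM_n$. \eop

The second is the Thompson series $T=\tr_{\VM}\alpha\,q^{L_0-1}$ of the class
$2A$ \cite{CN,FLM}.

\begin{lemma}\label{thompson}
$T=24-x_2-2^{12}/x_2$.
\end{lemma}
\pf Put
$$s=\frac{\Delta(\tau)}{\Delta(2\tau)}=-\frac{2^{12}}{x_2}=q^{-1}-24+O(q),\qquad
F=\frac1\Delta\sum_{\mu\in\Lambda}(-1)^{(\lambda,\mu)}q^{(\mu,\mu)/2}
=q^{-1}+24+O(q).$$
We use Theorem~\ref{flm}, 2). The summand $(V_\Lambda^T)^+$ contributes nothing
to $T$. The summand $V_\Lambda^+$ is the fixed space of the lift $\theta$ of
$-1$. On $V_\Lambda$ the sign map has graded trace $F$. Its product with
$\theta$ has graded trace $q^{-1}\prod(1+q^n)^{-24}=s$, as only $\mu=0$
contributes. So $T=\frac12(F+s)$, and we must show that
$G=F-s-48-2^{13}/s$ is zero.

Clearly $G(\tau)\in q\,\C[[q]]$. By Poisson summation,
$F(-1/\tau)=\Delta^{-1}\sum_{\nu\in\Lambda+\lambda/2}q^{(\nu,\nu)/2}$. For
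$\nu=\mu+\lambda/2$ the number
$2(\nu,\nu)+2=(\mu,\mu)+(\mu+\lambda,\mu+\lambda)$ is even. It equals $4$ for
$\mu=0,-\lambda$ and is at least $8$ otherwise. Hence
$F(-1/\tau)\in2q^{-1/2}+\C[[q^{1/2}]]$. Since
$s(-1/\tau)=2^{12}/s(\tau/2)$, it follows that
$G(-1/\tau)\in\C[[q^{1/2}]]$.

Thus $G(\tau)$ has period $1$ and $G(-1/\tau)$ has period $2$, which makes $G$
invariant under $\Gamma_0(2)$. It is holomorphic on the upper half plane and at
both cusps, and it vanishes at $\infty$. So $G=0$. \eop

\subsection{The character}

The characters $\chi_{W_{(a)}}=\tr_{W_{(a)}}q^{L'_0-47/48}$ are best combined
as in (\ref{isingchar}):
$$g_0=\chi_{W_{(0)}}+\chi_{W_{(1)}}=\chi_{\VB},\qquad
g_1=\chi_{W_{(0)}}-\chi_{W_{(1)}},\qquad g_2=\sqrt2\,\chi_{W_{(2)}}.$$

\begin{theorem}[Character of $\VB$]\label{character}
One has
$$g_0=f_0^{47}-47f_0^{23},\qquad g_1=f_1^{47}+47f_1^{23},\qquad
g_2=f_2^{47}+47f_2^{23}.$$
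\end{theorem}
\pf Put $y_i=f_ig_i$. The claim is that $y_i=x_i^2-47x_i$ for $i=0,1,2$.

Take the graded traces of $1$, of $\ell_0-\frac1{48}$ and of $1-\alpha$ on
$\VM=\bigoplus_aW_{(a)}\otimes L_{(a)}$. By Lemma~\ref{average} and because
$\alpha=t_e$, they give
$$\sum_a\chi_{W_{(a)}}\chi_{L_{(a)}}=J,\qquad
\sum_a\chi_{W_{(a)}}D\chi_{L_{(a)}}=\frac{DJ}{48},\qquad
2\,\chi_{W_{(2)}}\chi_{L_{(2)}}=J-T.$$
The two sums are $\frac12\sum g_if_i$ and $\frac12\sum g_i\,Df_i$. As
$Dx_i/x_i=24\,Df_i/f_i$, the equations become
\begin{equation}\label{system}
\sum_iy_i=2J,\qquad\sum_iy_i\,\frac{Dx_i}{x_i}=DJ,\qquad y_2=J-T.
\end{equation}
This linear system over the field $\C((q^{1/48}))$ has determinant
$Dx_1/x_1-Dx_0/x_0$. That is nonzero, since $x_1/x_0=-1+48\,q^{1/2}+\cdots$ is
not constant. So it suffices to check that the $x_i^2-47x_i$ solve
(\ref{system}).

Vieta's formulas for the cubic (\ref{cubic}) give
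$$\sum_ix_i=48,\qquad\sum_ix_i^2=48^2-2\,(24-J)=2J+47\cdot48.$$
Hence $\sum(x_i^2-47x_i)=2J$, the first equation. Differentiating the two sums
gives $\sum(x_i-47)\,Dx_i=DJ$, the second. Finally (\ref{cubic}) says that
$J=x_2^2-48x_2+24-2^{12}/x_2$. Subtracting the formula of Lemma~\ref{thompson}
leaves $J-T=x_2^2-47x_2$, the third. \eop

Since $f_0=\chi_{1/2}$, this is the character stated in the introduction. With
$p=q^{1/2}$ its first terms are
\begin{align*}
q^{\frac{47}{48}}\chi_{\VB}
&=(1+47p+1081p^2+16262p^3+180574p^4+1584793p^5+\cdots)\\
&\qquad-47p\,(1+23p+253p^2+1794p^3+9384p^4+\cdots)\\
&=1+4371p^3+96256p^4+1143745p^5+\cdots.
\end{align*}
By Theorem~\ref{weber} the character $\chi_{E_8}=\sqrt[3]{j}$ of the
$E_8$-lattice VOA equals $f_0^{16}-16f_0^{-8}$. This yields the second form
given in \cite{Ho95},
$$\chi_{\VB}=-\tfrac{31}{16}\,\chi_{1/2}^{47}
+\tfrac{47}{16}\,\chi_{1/2}^{31}\,\chi_{E_8}.$$

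\end{document}
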